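\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\symm}{symm}

\title{Kostant determinants for arbitrary $K$ types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=NAK$ be a connected semisimple Lie group. To any two $K$ types $\xi$ and $\tau$ we attach a polynomial $p_{\xi,\tau}$. It is Kostant's determinant when $\tau$ is trivial, and Lee's when $G$ is split and $\tau$ is small. We prove, with no hypothesis on $G$, $\xi$ or $\tau$, that it is the product of the corresponding polynomials of the rank one subgroups. If $\tau$ is small or $G$ is split, it follows that cyclicity of $\tau$ in the principal series induced from $\tau|_M$ is decided in rank one, for every parameter. For split groups the answer is explicit, and gives the exact set of parameters at which the Poisson transform for a homogeneous vector bundle is injective.
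\end{abstract}

\maketitle

\section{Introduction}

A principal series representation is generated by a given $K$ type exactly when certain matrices of polynomials have full rank at the inducing parameter. For the trivial $K$ type these are the square matrices $P^\gamma$ of Kostant [Kos]. He showed that $\det P^\gamma$ is a product of determinants belonging to the rank one subgroups. From this he obtained the exact conditions for cyclicity and irreducibility in the spherical principal series.

Lee [Lee, Theorem 2] carried the product formula over to the genuine small $K$ types of the simply connected split simple groups not of type $C_n$. Here \emph{small} is meant in the sense of Wallach: the restriction to $M=Z_K(A)$ is irreducible. Lee's proof classifies these $K$ types and compares degrees case by case. In this article we remove all of these hypotheses, smallness included.

Let $G=NAK$ be a connected semisimple Lie group, whose center $Z\subset K$ may be infinite. German letters denote complexified Lie algebras. A $K$ type is an irreducible unitary representation of $K$; it is finite dimensional. Let $\Phi^+$ be the set of indivisible positive restricted roots. For $\alpha\in\Phi^+$, let $h_\alpha$ be the coroot, let $G_\alpha$ be the centralizer of $\ker\alpha$, and write $\nu_\alpha=\nu(h_\alpha)$ for $\nu\in\fa^*$.

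Let $\tau$ be a $K$ type, and let $I_{\tau,\nu}$ be the $K$ finite representation of $G$ obtained from $\tau|_M\otimes\nu$ by normalized induction. It contains a canonical copy of $V_\tau$. We say that $\tau$ is \emph{cyclic in} $I_{\tau,\nu}$ if this copy generates it. For a second $K$ type $\xi$, each $K$ map $V_\xi\to U(\g)\otimes_{U(\fk)}V_\tau$ gives a polynomial on $\fa^*$ with values in $\Hom_M(V_\xi,V_\tau)$. Take these polynomials as the columns of a matrix, and let $p_{\xi,\tau}$ be the greatest common divisor of its maximal minors (Definition \ref{def}). The same construction for $G_\alpha$ gives a polynomial $p^\alpha_{\xi,\tau}$ in one variable. Our main result is the following.

\begin{mainthm}\label{A}
For every connected semisimple Lie group $G$ and all $K$ types $\xi$ and $\tau$, there is a constant $c\ne0$ such that
\[
p_{\xi,\tau}(\nu)=c\prod_{\alpha\in\Phi^+}p^\alpha_{\xi,\tau}(\nu_\alpha).
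\]
If $\tau$ is small or $G$ is split, $p_{\xi,\tau}$ is the determinant of a square matrix $P^\xi$ formed from the harmonic polynomials.
\end{mainthm}

In the cases treated by Kostant and Lee, $P^\xi$ is their matrix, up to a $\rho$ shift. In general a square matrix is not available: in 4.2 we give an example in which the maximal minors do not generate a principal ideal.

Let $X_\alpha(\tau)\subset\C$ be the set of values of $\nu_\alpha$ for which $\tau$ is not cyclic in the principal series of $G_\alpha$ induced from $\tau|_M\otimes\nu$.

\begin{mainthm}\label{B}
If $\tau$ is cyclic in $I_{\tau,\nu}$, then
\[
\nu_\alpha\notin X_\alpha(\tau)\quad\text{for all }\alpha\in\Phi^+.\tag{$*$}
\]
Conversely, $(*)$ implies that $\tau$ is cyclic in each of the following cases.
\begin{enumerate}
\item $\tau$ is small.
\item $G$ is split.
\item $Z$ is finite, and $-\nu_\alpha\notin X_\alpha(\tau)$ for every $\alpha\in\Phi^+$ with $\re\nu_\alpha<0$.
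\end{enumerate}
\end{mainthm}

Now let $G$ be split, with Cartan involution $\theta$. Choose real root vectors $e_\alpha$ with $[e_\alpha,-\theta e_\alpha]=h_\alpha$, and put $t_\alpha=i(e_\alpha+\theta e_\alpha)$.

\begin{mainthm}\label{C}
Let $G$ be split and let $\tau$ be any $K$ type. Then $\tau$ is cyclic in $I_{\tau,\nu}$ if and only if
\[
\nu_\alpha+1\pm k\notin\{0,-2,-4,\dots\}
\]
for both signs, all $\alpha\in\Phi^+$, and all eigenvalues $k$ of $t_\alpha$ on $V_\tau$.
\end{mainthm}

For split groups we also compute all the linear factors of $p_{\xi,\tau}$, see \eqref{split}. The two exceptional cases of [Lee, Theorem 6.4] are the eigenvalues $\pm1$ in type $B_n$ and $\pm\frac32$ in type $G_2$.

\medskip
\noindent\textbf{Summary}
\begin{center}
\begin{tabular}{|l|l|l|p{4.6cm}|}
\hline
$G$ & $\tau$ & Product formula & $(*)$ equivalent to cyclicity\\ \hline
Any & Small & Holds & All $\nu$\\ \hline
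Split & Any & Holds & All $\nu$\\ \hline
Finite center & Any & Holds & $\nu$ as in (3), including the closed Langlands chamber\\ \hline
\end{tabular}
\end{center}
\medskip

Theorem \ref{A} needs no restriction, but Theorem \ref{B} leaves a question open. We have neither proved nor disproved that $(*)$ implies cyclicity outside the three listed cases. The example in 4.2 shows that this cannot be settled by treating one $K$ type $\xi$ at a time.

The proof of Theorem \ref{A} uses no classification and no degree count. The quotient of the two sides has a Weyl group invariant divisor. This step adapts the reflection argument of Kostant and Lee, together with the relation between $P^\gamma$ and intertwining operators found in [JW]. It then suffices to work in the closed Langlands chamber. There we apply the limit formula of Harish-Chandra and Langlands for matrix coefficients, differentiated in $\nu$ to all orders. The use of such limits to prove cyclicity goes back to Helgason [He] in the spherical case.

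Small $K$ types were introduced in [Wal, 11.3]. Oda and Shimeno [OS] extended Lee's classification to all real simple groups and studied the associated spherical functions and $c$-functions. One dimensional $K$ types are treated in [Sh] and [Zhu]. For arbitrary $\tau$, Poisson transforms were studied by Olbrich [Ol] and by Yang [Ya], who proved bijectivity for most parameters. Inside the open Langlands chamber, Theorem \ref{B} is the familiar condition that the $c$-function be invertible, and on the walls case (3) rests on [KS]. Determinants of $c$-functions and intertwining operators are studied in [Co] and [VW]. They determine $p_{\xi,\tau}$ at best up to Weyl group invariant factors, which are exactly what Theorem \ref{A} has to control.

Section 2 defines $p_{\xi,\tau}$ and compares it with $\det P^\xi$. Section 3 contains the two structural results, a comparison with Levi subgroups and a functional equation. Section 4 proves Theorem \ref{A} and gives the example. Section 5 proves Theorems \ref{B} and \ref{C} and applies them to Poisson transforms and irreducibility.

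\section{The $P^\xi$ Matrix and Its Replacement}

Let $\Delta\subset\Phi^+$ be the set of simple roots and $W$ the Weyl group. Write $g=n(g)a(g)k(g)$ according to $G=NAK$. Let $F$ be a subset of $\Delta$, or a single root of $\Phi^+$. Let $G_F$ be the centralizer of the common kernel of the roots in $F$. Let $K_F$, $N_F$, $\overline N_F$ be its intersections with $K$, $N$, $\overline N=\theta N$, and let $\rho_F$ be its $\rho$. Then $G_F=N_FAK_F=G_F^\circ M$. The index $F$ is omitted when $F=\Delta$.

Fix $K$ types $\xi$ and $\tau$, and put
\[
E=\Hom_M(V_\xi,V_\tau),\qquad n=\dim E .
\]
If $E=0$, all our polynomials are $1$ by convention. So we may assume that $Z$ acts on $V_\xi$ and $V_\tau$ by the same character. Averages are then taken over the compact groups $K_F/Z$ and $M/Z$.

Let $I^F_{\tau,\nu}$ be the space of $K_F$ finite functions $f:G_F\to V_\tau$ such that
\[
f(namg)=a^{\nu+\rho_F}\tau(m)f(g)\qquad(n\in N_F,\ a\in A,\ m\in M),
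\]
with the action by right translation. Define $I^F_{\sigma,\nu}$ in the same way for a representation $\sigma$ of $M$. Put
\[
\Psi^F_{\xi,\nu}(g)=a(g)^{\nu+\rho_F}\xi(k(g))\qquad(g\in G_F).
\]
By Frobenius reciprocity, the $K_F$ maps $V_\xi\to I^F_{\tau,\nu}$ are the maps $x\mapsto T\Psi^F_{\xi,\nu}x$ with $T\in E$. The canonical copy of $V_\tau$ consists of the functions $\Psi^F_{\tau,\nu}v$. The submodule it generates is the image of
\[
\mu_\nu:Y_F=U(\g_F)\otimes_{U(\fk_F)}V_\tau\longrightarrow I^F_{\tau,\nu},\qquad u\otimes v\mapsto u\cdot\Psi^F_{\tau,\nu}v .
\]
For $D\in\Hom_{K_F}(V_\xi,Y_F)$, define $\Gamma_F(D)(\nu)\in E$ by
\[
\mu_\nu(Dx)=\Gamma_F(D)(\nu)\,\Psi^F_{\xi,\nu}x .
\]
Thus $\Gamma_F(D)(\nu)x$ is the second component of $Dx$ in $Y_F=\fn_FY_F\oplus(S(\fa)\otimes V_\tau)$, evaluated at $\nu+\rho_F$. In particular $\Gamma_F(D)\in S(\fa)\otimes E$.

Let $\cM_F$ be the image of $\Gamma_F$, let $\cL_F=S(\fa)\cM_F$, and let $\cL_F(\nu)\subset E$ be the space of values of $\cL_F$ at $\nu$. Every $K_F$ type of $I^F_{\tau,\nu}$ occurs in some $K$ type. Hence
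\begin{equation}\label{cyc}
\tau\text{ is cyclic in }I^F_{\tau,\nu}\iff\cL_F(\nu)=E\text{ for every $K$ type }\xi .
\end{equation}

\begin{lemma}\label{incl}
If $F\subset\Delta$, then $\cM\subset\cM_F$.
\end{lemma}

\begin{proof}
Let $\fn^F$ be the nilradical of $\g_F+\fn$. By the Poincar\'e--Birkhoff--Witt theorem, $Y=\fn^FY\oplus Y_F$ as $K_F$ modules. Let $D_F$ be the second component of $D$. Then $\Gamma(D)(\nu)=\Gamma_F(D_F)(\nu+\rho-\rho_F)$. The form $\rho-\rho_F$ extends to a character $\chi$ of $\g_F$ that vanishes on $\fk_F+\fn_F$. The automorphism $X\mapsto X+\chi(X)$ of $U(\g_F)$ induces a $K_F$ automorphism of $Y_F$. Composing $D_F$ with it removes the shift.
\end{proof}

We show in Corollary \ref{rank} that $\cL$ has rank $n$. So the following polynomial is nonzero.

\begin{defn}\label{def}
$p_{\xi,\tau}$ is the greatest common divisor of the polynomials $\det(\phi_1,\dots,\phi_n)$ with $\phi_1,\dots,\phi_n\in\cM$. It is defined up to a nonzero scalar, and is unchanged if $\cM$ is replaced by $\cL$.
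\end{defn}

Consider $G_\alpha$ for $\alpha\in\Phi^+$. The space $\ker\alpha$ is a central direct summand of $\g_\alpha$. So $\cM_\alpha$ is generated over $S(\ker\alpha)$ by elements depending only on $\nu_\alpha$. Since $\C[z]$ is a principal ideal domain, $\cL_\alpha$ has a basis over $S(\fa)$ consisting of polynomials in $\nu_\alpha$. Its rank is $n$, by Lemma \ref{incl} if $\alpha$ is simple and by conjugation otherwise. We define $p^\alpha_{\xi,\tau}(\nu_\alpha)$ to be the determinant of such a basis, normalized to be monic. Then
\begin{equation}\label{one}
\cL_\alpha(\nu)=E\iff p^\alpha_{\xi,\tau}(\nu_\alpha)\neq0 .
\end{equation}
By \eqref{cyc}, $X_\alpha(\tau)$ is the union over $\xi$ of the zero sets of the $p^\alpha_{\xi,\tau}$. Conjugation by $N_K(A)$ shows that $p^\alpha_{\xi,\tau}$ and $X_\alpha(\tau)$ depend only on the $W$ orbit of $\alpha$.

Let $\g=\fk\oplus\fp$ be the Cartan decomposition and $\cH\subset S(\fp)$ the space of harmonics. By [KR], $S(\fp)=\cH\otimes S(\fp)^K$ and $\cH\cong\operatorname{Ind}_M^K1$. Hence $\Hom_K(V_\xi,\symm(\cH)\otimes V_\tau)$ has a basis $\epsilon_1,\dots,\epsilon_n$ with $n$ elements. Let $P^\xi$ be the square matrix with columns $\Gamma(\epsilon_1),\dots,\Gamma(\epsilon_n)$.

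\begin{lemma}\label{free}
Suppose that $\tau$ is small or $G$ is split. Then the columns of $P^\xi$ generate $\cL$. Hence $p_{\xi,\tau}=\det P^\xi$, and $\cL(\nu)=E$ if and only if $p_{\xi,\tau}(\nu)\ne0$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be $U(\g)^K$ if $\tau$ is small, and the center of $U(\g)$ if $G$ is split. Each element of $\mathcal Z$ acts on the canonical copy of $V_\tau$ by a scalar that is polynomial in $\nu$. In the first case this holds because $\End_M(V_\tau)=\C$, and in the second because $\fa$ is a Cartan subalgebra.

Each homogeneous element of $S(\fp)^K$ is, modulo $\fk S(\g)$, the leading term of an element of $\mathcal Z$. In the split case this follows from Chevalley's restriction theorems for $\g$ and for $\fp$. By induction on the degree, the $K$ map
\[
\cH\otimes V_\tau\otimes\mathcal Z\to Y,\qquad h\otimes v\otimes z\mapsto\symm(h)z\otimes v,
\]
is onto. So every $\Gamma(D)$ is an $S(\fa)$ linear combination of the $\Gamma(\epsilon_i)$.
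\end{proof}

\section{Structural Results}

In 3.1 we recall the facts about $c$-functions that we need. In 3.2 we compare $\cL$ with $\cL_F$ locally. In 3.3 we derive a functional equation for $\cM_\alpha$.

\subsection{}
For $F\subset\Delta$, let $\Phi^F$ be the set of roots in $\Phi^+$ outside the span of $F$. Let $\overline N^F$ be the analytic subgroup corresponding to $\theta\fn^F$, so that $\overline N=\overline N^F\overline N_F$. Put
\[
C_F(\nu)=\int_{\overline N^F}\Psi_{\tau,\nu}(\bar u)\,d\bar u,\qquad
c^\alpha_\tau(\nu_\alpha)=\int_{\overline N_\alpha}\Psi^\alpha_{\tau,\nu}(\bar n)\,d\bar n .
\]
Both take values in $\End_M(V_\tau)$. The first converges absolutely and is holomorphic where $\re\nu_\beta>0$ for all $\beta\in\Phi^F$. The same is true of the second where $\re\nu_\alpha>0$. With a suitable order of the factors and suitable Haar measures,
\begin{equation}\label{GK}
C_F(\nu)=\prod_{\beta\in\Phi^F}c^\beta_\tau(\nu_\beta).
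\end{equation}
This is the Gindikin--Karpelevich formula in the form of [Sch]; see also [Kn, Chapter VII]. Convergence reduces to the case of trivial $\tau$, and \eqref{GK} is an application of Fubini's theorem, so the size of $Z$ plays no role.

On $\overline N_\alpha$ the function $a(\bar n)^\alpha$ attains its maximum only at the identity and tends to $0$ at infinity. Hence $c^\alpha_\tau(z)/c^\alpha_1(z)$ tends to the identity operator as $z\to+\infty$. Therefore the zeros of $\det c^\alpha_\tau$ are isolated.

\subsection{}
The next result replaces the degree arguments of [Kos] and [Lee].

\begin{theorem}\label{loc}
Let $F\subset\Delta$ and $\nu^0\in\fa^*$. Suppose that $\re\nu^0_\alpha\ge0$ for $\alpha\in F$, that $\re\nu^0_\alpha>0$ for $\alpha\in\Delta\setminus F$, and that $C_F(\nu^0)$ is invertible. Then $\cL$ and $\cL_F$ have the same localization at $\nu^0$.
\end{theorem}

\begin{proof}
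Let $\mathfrak q\subset S(\fa)$ be the maximal ideal of $\nu^0$, and fix $j\geq1$. A holomorphic $E$ valued function near $\nu^0$ has a jet in the finite dimensional space $(S(\fa)/\mathfrak q^j)\otimes E$. Let $L$ and $L_F$ be the images of $\cL$ and $\cL_F$ in this space. By Lemma \ref{incl}, $L\subset L_F$. We will show that $C_FL_F\subset L$. Multiplication by the jet of $C_F$ is injective, so this gives $L=L_F$. As $j$ is arbitrary, the theorem then follows from Krull's intersection theorem.

\emph{Step 1: matrix coefficients.} For $g\in G_F$ and $B\in\Hom(V_\xi,V_\tau)$, put
\[
\Theta_F(g,B,\nu)=\int_{K_F/Z}\Psi^F_{\tau,\nu}(kg)\,B\,\xi(k)^{-1}dk\ \in E .
\]
Its derivative at $g=e$ by $u\in U(\g_F)$ is $\Gamma_F(D)(\nu)$, where
\[
Dx=\int_{K_F/Z}k\cdot\bigl(u\otimes B\xi(k)^{-1}x\bigr)\,dk .
\]
These $D$ span $\Hom_{K_F}(V_\xi,Y_F)$. The jet of $\Theta_F(g,B,\cdot)$ is real analytic in $g$. Also $\Theta_F(gm,B,\nu)=\Theta_F(g,\tau(m)B,\nu)$ for $m\in M$. Hence the jets of the functions $\Theta_F(g,B,\cdot)$ span the image of $\cM_F$. In particular they generate the module $L_F$. The same holds for $\Theta$ and $L$.

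\emph{Step 2: an integral over $\overline N$.} Let $\pr:\Hom(V_\xi,V_\tau)\to E$ be the average over $M/Z$, and put $\Psi^\vee(g)=a(g)^{\rho-\nu}\xi(k(g))^{-1}$. For functions $\varphi$ on $M\backslash K$ we have $\int\varphi=\int_{\overline N}\varphi(k(\bar n))a(\bar n)^{2\rho}d\bar n$. Ignoring positive constants from the normalization of measures, we get
\begin{equation}\label{nbar}
\Theta(g,B,\nu)=\pr\int_{\overline N}\Psi_{\tau,\nu}(\bar ng)\,B\,\Psi^\vee(\bar n)\,d\bar n .
\end{equation}
The analogous formula holds for $G_F$.

Choose a real $H\in\fa$ on which the roots in $F$ vanish and the other simple roots are positive. Put $b=\exp tH$ with $t\geq0$. For $l\in G_F$, the substitution $\bar n\mapsto b\bar nb^{-1}$ gives
\begin{equation}\label{resc}
b^{\rho-\nu}\,\Theta(bl,B,\nu)=\pr\int_{\overline N}\Psi_{\tau,\nu}(\bar nl)\,B\,\Psi^\vee(b\bar nb^{-1})\,d\bar n .
\end{equation}
Write $\bar n=\bar u\bar n_F$ with $\bar u\in\overline N^F$ and $\bar n_F\in\overline N_F$. Then $b\bar nb^{-1}\to\bar n_F$ as $t\to\infty$.

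For $y\in G_F$, conjugating $\bar u$ by $n(y)a(y)$ gives
\begin{equation}\label{inner}
\int_{\overline N^F}\Psi_{\tau,\nu}(\bar uy)\,d\bar u=a(y)^{\rho_F-\rho}\,C_F(\nu)\,\Psi^F_{\tau,\nu}(y).
\end{equation}
Here $y\mapsto a(y)^{\rho_F-\rho}$ is a character of $G_F$ that is trivial on $\overline N_F$.

\emph{Step 3: domination.} For real dominant $\eta$ we have
\begin{equation}\label{mono}
a(\bar n)^\eta\le a(b\bar nb^{-1})^\eta\le a(\bar n_F)^\eta .
\end{equation}
It suffices to check this when $\eta$ is the highest restricted weight of a finite dimensional representation of the adjoint group. For a unit highest weight vector $v$ we then have $a(g)^{-\eta}=\|g^{-1}v\|$. The orthogonal decomposition into weight spaces shows that $\|b\bar n^{-1}b^{-1}v\|$ is nonincreasing in $t$, which is \eqref{mono}.

Let $\lambda=\re\nu$, and define $\eta$ by $\eta_\alpha=\min(\lambda_\alpha,\rho(h_\alpha))$ for $\alpha\in\Delta$. Both $\rho-\eta$ and $\lambda-\eta$ are dominant. So \eqref{mono} gives
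\[
a(b\bar nb^{-1})^{\rho-\lambda}\le a(\bar n_F)^{\rho-\eta}\,a(\bar n)^{\eta-\lambda}.
\]
Also $\|\Psi_{\tau,\nu}(\bar nl)\|$ is at most a constant times $a(\bar n)^{\lambda+\rho}$, locally uniformly in $\nu$. Thus the integrand in \eqref{resc} is bounded, independently of $t$, by a constant times
\[
a(\bar n)^{\rho+\eta}\,a(\bar n_F)^{\rho-\eta}.
\]
For $\nu$ near $\nu^0$, the hypotheses give $\eta_\beta>0$ for all $\beta\in\Phi^F$. By \eqref{inner} for trivial $\tau$, the integral of this bound is
\[
\int_{\overline N^F}a(\bar u)^{\rho+\eta}d\bar u\cdot\int_{\overline N_F}a(\bar n_F)^{2\rho_F}d\bar n_F .
\]
This is finite, and bounded for $\nu$ near $\nu^0$.

\emph{Step 4: the limit.} By dominated convergence, \eqref{inner}, and \eqref{nbar} for $G_F$,
\[
\lim_{t\to\infty}b^{\rho-\nu}\,\Theta(bl,B,\nu)=a(l)^{\rho_F-\rho}\,C_F(\nu)\,\Theta_F(l,B,\nu).
\]
The functions on the left are holomorphic and uniformly bounded near $\nu^0$. So the convergence is locally uniform, and the jets converge. The jets on the left lie in $L$, which is closed. By Step 1, $C_FL_F\subset L$.
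\end{proof}

\begin{corollary}\label{rank}
If $\re\nu_\alpha>0$ and $\det c^\alpha_\tau(\nu_\alpha)\ne0$ for all $\alpha\in\Phi^+$, then $\cL(\nu)=E$. In particular $\cL$ has rank $n$.
\end{corollary}

\begin{proof}
Take $F=\emptyset$, for which $\cL_F=S(\fa)\otimes E$, and use \eqref{GK}.
\end{proof}

\subsection{}
Fix $\alpha\in\Delta$, and let $w\in K_\alpha$ represent the reflection $s_\alpha$.

\begin{lemma}\label{fe}
There is a rational function $R(z)$ with values in $\End(E)$ and with $\det R\not\equiv0$, such that
\[
\phi(s_\alpha\nu)=R(\nu_\alpha)\phi(\nu)\qquad\text{for all }\phi\in\cM_\alpha .
\]
If $\pm z_0\notin X_\alpha(\tau)$, then $R$ is regular and invertible at $z_0$.
\end{lemma}

\begin{proof}
For $\re\nu_\alpha>0$, the operator
\[
\mathcal Af(g)=\tau(w)^{-1}\int_{\overline N_\alpha}f(\bar nwg)\,d\bar n
\]
intertwines $I^\alpha_{\tau,\nu}$ with $I^\alpha_{\tau,s_\alpha\nu}$. Evaluating at $e$ shows that
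\[
\mathcal A\bigl(T\Psi^\alpha_{\xi,\nu}x\bigr)=\tau(w)^{-1}\,T\,c^\alpha_\xi(\nu_\alpha)\,\xi(w)\,\Psi^\alpha_{\xi,s_\alpha\nu}x\qquad(T\in E).
\]
The case $\xi=\tau$, $T=1$ gives $\mathcal A\mu_\nu=\tau(w)^{-1}c^\alpha_\tau(\nu_\alpha)\tau(w)\,\mu_{s_\alpha\nu}$. Apply this identity to $Dx$, and put $\phi=\Gamma_\alpha(D)$. We obtain
\[
c^\alpha_\tau(\nu_\alpha)\,\tau(w)\,\phi(s_\alpha\nu)=\phi(\nu)\,c^\alpha_\xi(\nu_\alpha)\,\xi(w).
\]
So the desired identity holds, with a holomorphic $R$, on the nonempty open set where $\re\nu_\alpha>0$ and $c^\alpha_\tau(\nu_\alpha)$ is invertible.

Choose $n$ elements of $\cM_\alpha$ that depend only on $z=\nu_\alpha$ and form a matrix $Q(z)$ with $\det Q\not\equiv0$. Then $R(z)=Q(-z)Q(z)^{-1}$. Thus $R$ is rational and $\det R\not\equiv0$, and the identity holds everywhere as an identity of rational functions.

If $z_0\notin X_\alpha(\tau)$, we can choose $Q$ with $Q(z_0)$ invertible, so $R$ is regular at $z_0$. For $\nu_\alpha=z_0$, the operator $R(z_0)$ then maps $\cL_\alpha(\nu)$ onto $\cL_\alpha(s_\alpha\nu)$. If also $-z_0\notin X_\alpha(\tau)$, the latter space is $E$, so $R(z_0)$ is invertible.
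\end{proof}

\begin{corollary}\label{flip}
Let $\alpha\in\Delta$ and $\pm\nu_\alpha\notin X_\alpha(\tau)$. Then $\tau$ is cyclic in $I_{\tau,\nu}$ if and only if it is cyclic in $I_{\tau,s_\alpha\nu}$.
\end{corollary}

\begin{proof}
By Lemmas \ref{incl} and \ref{fe}, $R(\nu_\alpha)$ maps $\cL(\nu)$ isomorphically onto $\cL(s_\alpha\nu)$ for every $\xi$. Apply \eqref{cyc}.
\end{proof}

\section{Product Formula for $p_{\xi,\tau}$}

In this section we write $p=p_{\xi,\tau}$ and $p^\alpha=p^\alpha_{\xi,\tau}$.

\subsection{}
We now have what is needed for the main theorem.

\begin{proof}[Proof of Theorem \ref{A}]
The last assertion is Lemma \ref{free}. For the formula, we must show that the rational function
\[
q(\nu)=p(\nu)\Big/\prod_{\beta\in\Phi^+}p^\beta(\nu_\beta)
\]
has order zero along every irreducible hypersurface $\Sigma\subset\fa^*$.

We first show that the divisor of $q$ is $W$ invariant. Let $\alpha\in\Delta$. By Lemma \ref{fe}, the determinant $d$ of any $n$ elements of $\cM_\alpha$ satisfies $d(s_\alpha\nu)=\det R(\nu_\alpha)\,d(\nu)$. Take the greatest common divisor, first over $n$-tuples in $\cM\subset\cM_\alpha$ and then over all $n$-tuples in $\cM_\alpha$. Up to nonzero constants, this gives
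\[
\frac{p(s_\alpha\nu)}{p(\nu)}=\det R(\nu_\alpha)=\frac{p^\alpha(-\nu_\alpha)}{p^\alpha(\nu_\alpha)}.
\]
The reflection $s_\alpha$ permutes $\Phi^+\setminus\{\alpha\}$, so it fixes $\prod_{\beta\ne\alpha}p^\beta(\nu_\beta)$. Hence $q(s_\alpha\nu)$ is a constant multiple of $q(\nu)$. We may therefore replace $\Sigma$ by any of its $W$ conjugates.

Suppose first that no $\nu_\beta$ is constant on $\Sigma$. Then no $p^\beta(\nu_\beta)$ vanishes identically on $\Sigma$. The smooth locus of $\Sigma$ is a connected complex manifold, and each $\nu_\beta$ is an open map on it. So it has a point where all $\re\nu_\beta$ are nonzero. After conjugation, it meets the open Langlands chamber. On this nonempty open subset of $\Sigma$, each $\det c^\beta_\tau(\nu_\beta)$ vanishes only on a nowhere dense set. By Corollary \ref{rank}, $\cL(\nu)=E$ at some point $\nu\in\Sigma$, and there $p(\nu)\neq0$. Thus $q$ has order zero along $\Sigma$.

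Otherwise $\Sigma$ is a hyperplane $\{\nu_\alpha=z_0\}$. After conjugation we may assume that $\alpha$ is simple and $\re z_0\ge0$. For $\beta\in\Phi^+\setminus\{\alpha\}$, the function $\nu_\beta$ is not constant on $\Sigma$, so $p^\beta(\nu_\beta)$ has order zero along $\Sigma$. By \eqref{GK} we can choose $\nu^0\in\Sigma$ satisfying the hypotheses of Theorem \ref{loc} for $F=\{\alpha\}$. Then $\cL$ and $\cL_\alpha$ have the same localization at $\nu^0$. So $p(\nu)/p^\alpha(\nu_\alpha)$ is a unit at $\nu^0$, and again $q$ has order zero along $\Sigma$.
\end{proof}

\subsection{}
The following example shows that the greatest common divisor in Definition \ref{def} cannot be avoided.

\begin{theorem}\label{ex}
Let $G=SL(3,\C)$, $K=SU(3)$ and $\xi=\tau=S^6(\C^3)$. There is a point $\nu$ with $p(\nu)\ne0$ and $\cL(\nu)\ne E$. Hence the maximal minors do not generate a principal ideal, and $\cL$ is not free.
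\end{theorem}

\begin{proof}
Let $I_{\omega,\nu}$ be the principal series induced from the character
\[
\operatorname{diag}(d_1,d_2,d_3)\mapsto\prod_j(d_j/|d_j|)^{\omega_j}|d_j|^{\nu_j}.
\]
The weights $\omega$ of $\tau$ have multiplicity one, so $E$ consists of the diagonal matrices. We may regard $D$ as an endomorphism of the $(\g,K)$ module $Y$. The $\omega$ entry of $\Gamma(D)(\nu)$ is then the scalar by which $D$ acts on the line $\Hom_{\g,K}(Y,I_{\omega,\nu})=\Hom_K(V_\tau,I_{\omega,\nu})$. This scalar depends only on the composition factor of $I_{\omega,\nu}$ that contains $\tau$.

Here $\cM_\alpha$ is an algebra. It contains the projections onto the $K_\alpha$ components of $V_\tau$, whose weights are the $\alpha$ strings. It also contains the image of the difference of the two Casimir operators of $SL(2,\C)$. The $\omega$ entry of that image is a fixed nonzero constant times $\nu_\alpha\langle\omega,\alpha^\vee\rangle$. If $\nu_\alpha\ne0$, these elements separate the weights, so $\cL_\alpha(\nu)=E$. By Theorem \ref{A}, $p$ vanishes at no regular point.

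Take the regular point $\nu=(1,-1,0)$, and let $\omega=(1,1,-2)$. Both $\omega$ and $-\omega$ are weights of $\tau$. The infinitesimal character of $I_{\pm\omega,\nu}$ is $\bigl(\frac12(\nu\pm\omega),\frac12(\nu\mp\omega)\bigr)$, which is that of the trivial representation. Every principal series with this infinitesimal character has the irreducible representation $I_{(2,0,-2),0}$ as a composition factor [BG, \S6]; see also [Hau, \S1]. This factor contains $\tau$, since $(2,0,-2)$ is a weight of $\tau$. So the $\omega$ and $-\omega$ entries of $\Gamma(D)(\nu)$ agree for all $D$, and $\cL(\nu)\ne E$.
\end{proof}

\section{Applications}

In 5.1 we prove Theorem \ref{B}. In 5.2 we compute the rank one factors for split groups and prove Theorem \ref{C}. In 5.3 we turn to Poisson transforms and irreducibility.

\subsection{}
Case (3) of Theorem \ref{B} requires a lemma in rank one.

\begin{lemma}\label{r1}
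Let $\alpha\in\Phi^+$ and $\nu_\alpha\notin X_\alpha(\tau)$.
\begin{enumerate}
\item[(a)] If $\re\nu_\alpha>0$, then $c^\alpha_\tau(\nu_\alpha)$ is invertible.
\item[(b)] If $\nu$ is imaginary, the modules $I^\alpha_{\sigma,\nu}$, for the distinct irreducible constituents $\sigma$ of $\tau|_M$, are irreducible and pairwise inequivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $Jf(g)=\int_{\overline N_\alpha}f(\bar ng)\,d\bar n$. Suppose that $B\in\End(V_\tau)$ and $Bc^\alpha_\tau(\nu_\alpha)=0$. The map $f\mapsto BJf$ commutes with right translations and kills the canonical copy of $V_\tau$. By cyclicity and continuity, it kills every smooth vector. But $Jf(e)$ takes every value in $V_\tau$ as $f$ runs over the smooth vectors supported in the open Bruhat cell. So $B=0$.

(b) An endomorphism of $I^\alpha_{\tau,\nu}$ is determined by its restriction to the canonical copy of $V_\tau$. So the endomorphism algebra has dimension at most $\dim\End_M(V_\tau)$. It contains $\End_M(V_\tau)$, hence equals it. Since $I^\alpha_{\tau,\nu}$ is unitary, the assertion follows.
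\end{proof}

We also use two results of Bruhat, Harish-Chandra and Knapp--Stein; see [KS] and [Kn, Chapter XIV]. Let $Z$ be finite and $\nu$ imaginary. Let $\sigma,\sigma'$ be irreducible representations of $M$, and let $W_\nu$ be the stabilizer of $\nu$ in the Weyl group of $G_F$.
\begin{enumerate}
\item[(i)] $I^F_{\sigma,\nu}$ and $I^F_{\sigma',\nu}$ are equivalent if $\sigma'$ is $W_\nu$ conjugate to $\sigma$. Otherwise they have no common constituent.
\item[(ii)] Suppose that the stabilizer of $\sigma$ in $W_\nu$ is generated by reflections $s_\beta$ for which $I^\beta_{\sigma,\nu}$ is irreducible, so that the $R$ group is trivial. Then $I^F_{\sigma,\nu}$ is irreducible.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A} and \eqref{one}, condition $(*)$ says exactly that $p_{\xi,\tau}(\nu)\neq0$ for every $\xi$. By \eqref{cyc} this is necessary for cyclicity. By Lemma \ref{free} it is sufficient in cases (1) and (2).

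Now assume $(*)$ and (3). Suppose that $\re\nu_\alpha<0$ for some simple root $\alpha$. Then $s_\alpha\nu$ again satisfies $(*)$ and (3), and it has one fewer positive root with negative real part. By Corollary \ref{flip} we may replace $\nu$ by $s_\alpha\nu$. So we may assume that $\re\nu$ is dominant.

Let $F=\{\alpha\in\Delta:\re\nu_\alpha=0\}$. By Lemma \ref{r1}(a) and \eqref{GK}, $C_F(\nu)$ is invertible. By Theorem \ref{loc} and \eqref{cyc}, it is enough to prove that $\tau$ is cyclic in $I^F_{\tau,\nu}$. After twisting by a character of $G_F$, we may assume that $\nu$ is imaginary.

The group $W_\nu$ is generated by the reflections $s_\beta$ of $G_F$ with $\beta\in\Phi^+$ and $\nu_\beta=0$. Fix such a $\beta$ and a constituent $\sigma$ of $\tau|_M$. Then $s_\beta\sigma$ is also a constituent. By Lemma \ref{r1}(b), and (i) for $G_\beta$, we see that $s_\beta\sigma\cong\sigma$ and that $I^\beta_{\sigma,\nu}$ is irreducible. By (i) and (ii), the $I^F_{\sigma,\nu}$ for the distinct constituents $\sigma$ are irreducible and pairwise inequivalent.

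Consequently, each submodule of $I^F_{\tau,\nu}$ consists of all the functions with values in some $M$ submodule $V'\subset V_\tau$. If it contains the canonical copy of $V_\tau$, then $V'=V_\tau$.
\end{proof}

\subsection{}
Let $G$ be split and fix $\alpha\in\Phi^+$. The computation is the usual one for $\mathfrak{sl}(2)$, as in [Lee, 6.2]. Put
\[
Z_\pm=h_\alpha\mp i(e_\alpha-\theta e_\alpha)=h_\alpha\pm t_\alpha\mp2ie_\alpha .
\]
Then $[t_\alpha,Z_\pm]=\pm2Z_\pm$. If $f\in I^\alpha_{\tau,\nu}$ has $t_\alpha$ weight $k$, then $(Z_\pm f)(e)=(\nu_\alpha+1\pm k)f(e)$. Suppose that $k'-k=2\varepsilon l$ with $\varepsilon=\pm$ and $l\in\mathbb Z_{\ge0}$. Iterating, we get
\begin{equation}\label{pi}
(Z_\varepsilon^lf)(e)=\pi_{k',k}(\nu_\alpha)f(e),\qquad\pi_{k',k}(z)=\prod_{j=0}^{l-1}(z+1+\varepsilon k+2j).
\end{equation}
Note that $\pi_{-k',-k}=\pi_{k',k}$.

Write $T\in E$ as a sum of components $T_{k',k}$, mapping the $k'$ eigenspace of $t_\alpha$ in $V_\xi$ to the $k$ eigenspace in $V_\tau$. Since $\exp(i\pi t_\alpha)\in M$, only pairs with $k'-k\in2\mathbb Z$ occur. An element of $M$ either fixes $t_\alpha$ and $Z_\pm$, or negates $t_\alpha$ and interchanges $Z_\pm$. Hence $E$ is the direct sum, over the classes $\pm(k',k)$, of the spaces $E^\alpha_{k',k}$ of those $T$ whose only components are $T_{k',k}$ and $T_{-k',-k}$.

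The harmonics $\cH_\alpha$ of $G_\alpha$ are spanned by the powers of $Z_+$ and of $Z_-$. The $K_\alpha$ maps $V_\xi\to\cH_\alpha\otimes V_\tau$ are exactly the maps
\[
D_T=\sum_{k',k}Z_\varepsilon^l\otimes T_{k',k}\qquad(T\in E).
\]
The space $\cH_\alpha\otimes V_\tau$ generates $Y_\alpha$ over the center of $U(\g_\alpha)$. So, as in Lemma \ref{free}, the $\Gamma_\alpha(D_T)$ generate $\cL_\alpha$. By \eqref{pi}, $\Gamma_\alpha(D_T)=\pi_{k',k}(\nu_\alpha)T$ for $T\in E^\alpha_{k',k}$. This determines $p^\alpha_{\xi,\tau}$, and Theorem \ref{A} gives
\begin{equation}\label{split}
\det P^\xi(\nu)=c\prod_{\alpha\in\Phi^+}\ \prod_{\pm(k',k)}\pi_{k',k}(\nu_\alpha)^{\dim E^\alpha_{k',k}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}]
By the computation above, every $z\in X_\alpha(\tau)$ satisfies $z+1+\varepsilon k+2j=0$ for some sign $\varepsilon$, some integer $j\ge0$, and some eigenvalue $k$ of $t_\alpha$ on $V_\tau$.

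Conversely, suppose that $\nu_\alpha$ satisfies such an equation, and let $v\neq0$ be in the $k$ eigenspace. The function $\mu_\nu(Z_\varepsilon^{j+1}\otimes v)$ is a $t_\alpha$ weight vector, and it vanishes at $e$ by \eqref{pi}. As $K_\alpha=M\exp(i\mathbb Rt_\alpha)$, it is zero. So $\mu_\nu$ is not injective on $\cH_\alpha\otimes V_\tau$. This space has the same finite $K_\alpha$ multiplicities as $I^\alpha_{\tau,\nu}$, and its image is all of $\mu_\nu(Y_\alpha)$. Hence $\mu_\nu$ is not onto, and $\nu_\alpha\in X_\alpha(\tau)$. Now apply case (2) of Theorem \ref{B}.
\end{proof}

\subsection{}
The Poisson transform of $f\in I_{\tau,\nu}$ is the section of $G\times_KV_\tau$ given by
\[
\mathcal P_{\tau,\nu}f(g)=\int_{K/Z}\tau(k)^{-1}f(kg^{-1})\,dk ,
\]
where sections are viewed as functions on $G$ in the variable $g^{-1}$ that are equivariant under left translation by $K$. Equivalently, $\mathcal P_{\tau,\nu}f$ records the canonical $\tau$ component of each translate of $f$.

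Integration over $K/Z$ gives a nondegenerate invariant Hermitian pairing between $I_{\tau,\nu}$ and $I_{\tau,-\bar\nu}$. The inner product of $\mathcal P_{\tau,\nu}f(g)$ with $v\in V_\tau$ is the pairing of the $g^{-1}$ translate of $f$ with $\Psi_{\tau,-\bar\nu}v$. This is an analytic function of $g$. Hence the kernel of $\mathcal P_{\tau,\nu}$ is the annihilator of the submodule of $I_{\tau,-\bar\nu}$ generated by the canonical copy of $V_\tau$. Thus $\mathcal P_{\tau,\nu}$ is injective if and only if $\tau$ is cyclic in $I_{\tau,-\bar\nu}$. Theorem \ref{C} now gives the following extension of Helgason's criterion.

\begin{corollary}
Let $G$ be split and let $\tau$ be any $K$ type. Then $\mathcal P_{\tau,\nu}$ is injective if and only if $\nu_\alpha\pm k\notin\{1,3,5,\dots\}$ for both signs, all $\alpha\in\Phi^+$, and all eigenvalues $k$ of $t_\alpha$ on $V_\tau$.
\end{corollary}

Finally we return to small $K$ types. For linear groups, the next statement should be compared with the general reducibility theory of [SV].

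\begin{corollary}
Let $G$ be any connected semisimple Lie group and let $\tau$ be small. Then $I_{\tau,\nu}$ is irreducible if and only if neither $\nu_\alpha$ nor $-\bar\nu_\alpha$ belongs to $X_\alpha(\tau)$ for any $\alpha\in\Phi^+$.
\end{corollary}

\begin{proof}
The $K$ type $\tau$ occurs exactly once in $I_{\tau,\nu}$. No proper submodule contains it if and only if $\tau$ is cyclic in $I_{\tau,\nu}$. By the pairing above, every nonzero submodule contains it if and only if $\tau$ is cyclic in $I_{\tau,-\bar\nu}$. Apply case (1) of Theorem \ref{B} to $\nu$ and to $-\bar\nu$.
\end{proof}

\end{document}
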